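\documentclass[aps,pre,amsmath,amssymb,amsfonts,a4paper]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\begin{document}

\title{Parallel Tempering stops well before the freezing threshold\\
for independent sets in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parallel Tempering is a very successful heuristic for finding large independent sets in random regular graphs, but its reach is known only from simulations. Angelini and Ricci-Tersenghi conjectured that its algorithmic threshold is the freezing threshold. Here we determine both thresholds rigorously, at leading order in the degree $d$. We allow any fixed number of replicas, with chemical potentials between a large constant and any fixed multiple of $\log d$. Started from empty sets, Parallel Tempering reaches density $(1-\varepsilon)\log d/d$ in one sweep and needs a time exponential in the graph size to reach $(1+\varepsilon)\log d/d$. Unfrozen independent sets exist up to density $(1+1/\sqrt2+o(1))\log d/d$ if particles move along edges, and up to the maximum density if they may jump anywhere. For large $d$ the conjecture therefore fails under both definitions.
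\end{abstract}

\maketitle

\section{Introduction}

In many optimization problems on random graphs, efficient algorithms stop far from the optimum. Monte Carlo methods are often the ones that come closest, and they are among the hardest to analyze: they are run for long times and out of equilibrium, and slow mixing does not prevent them from hitting a good configuration.

A standard example is the search for a large Independent Set (IS), a set of pairwise non-adjacent vertices, in a Random Regular Graph (RRG) with $N$ vertices and degree $d$. The density of an IS is its size divided by $N$. For large $d$ the maximum density is $\rho_{max}\sim2\log d/d$ \cite{FL}. Greedy algorithms reach half of this, and local algorithms do no better at leading order \cite{GS,RV}. The space of ISs shatters at the same leading-order density \cite{CE,BKZZ}.

Angelini and Ricci-Tersenghi \cite{ART} compared several algorithms at $d=20$ and $d=100$. They found that Parallel Tempering (PT) \cite{HN} performs best, and passes the dynamical threshold in times that appear polynomial. They asked for a theory of PT, and conjectured that it succeeds up to the freezing threshold $\rho_f$, the largest density at which some cluster of solutions has no frozen variable. Neither threshold was computed analytically.

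We compute both for large $d$. First we show that the threshold of PT in the chemical potential is $(1+o(1))\log d/d$, for all running times from linear to exponential. The result concerns the algorithm as it is actually run, from empty sets. The main difficulty is that a replica climbing in a deep cluster releases free energy, which the swaps might pass on to the other replicas. We prove that such a replica soon stops interacting with those below it.

We then show that $\rho_f$ is larger by a constant factor. With the definition of cluster used in Ref.~\cite{ART} it equals $\rho_{max}$. With the more restrictive definition based on moves along edges, it is $(1+1/\sqrt2+o(1))\log d/d$.

\section{Problem definition and statement of the results}

Let $G$ be a uniformly random simple $d$-regular graph on $N$ vertices. We write
\begin{equation}
L=\log d,\qquad m=NL/d,\qquad \Lambda=mL,\qquad p=d/N .
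\end{equation}
The \emph{height} of a vertex set $S$ is $x(S)=|S|/m$. The vertices of an IS are called particles. An empty vertex with no occupied neighbor is \emph{free}. ``With high probability'' (w.h.p.) refers to $N\to\infty$ at fixed $d$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$, taken after $N\to\infty$ with all other parameters fixed.

The algorithm is the $\mu$PT of Ref.~\cite{ART}, with randomly chosen update sites. There are $R$ \emph{slots} with chemical potentials $\mu_1<\dots<\mu_R$, each holding an IS, initially empty. Two operations are used.
\begin{itemize}
\item \textbf{Metropolis step.} In each slot $j$, independently, a uniformly random vertex is chosen. If it is free it becomes occupied. If it is occupied it is emptied with probability $e^{-\mu_j}$.
\item \textbf{Swap attempt.} The sets in slots $j$ and $j+1$, of sizes $K_j$ and $K_{j+1}$, are exchanged with probability $\min\{1,e^{(\mu_{j+1}-\mu_j)(K_j-K_{j+1})}\}$.
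\end{itemize}
A \emph{round} consists of $sN$ Metropolis steps followed by a \emph{pass}, that is, swap attempts for $j=1,\dots,R-1$ in this order. Rounds are repeated, and time counts single operations. A \emph{replica} is a configuration followed through the swaps, so its size changes by at most one per operation. Ref.~\cite{ART} uses $s=5$ and between $20$ and $31$ replicas, for all $N$.

\begin{theorem}\label{th:pt}
Fix $\varepsilon\in(0,1)$, $\theta\ge1$ and integers $R,s\ge1$. There are constants $M,c,d_0>0$, depending only on these, such that for every $d\ge d_0$ the graph $G$ has w.h.p.\ the following property. Take any chemical potentials
\[
M\le\mu_1<\dots<\mu_R\le\theta\log d ,
\]
let $\Delta=\min\{1,\min_j(\mu_{j+1}-\mu_j)\}$, and let $T=e^{c\Delta m}$. Then, with probability at least $1-2/T$,
\begin{itemize}
\item[(a)] every replica reaches size $\lfloor(1-\varepsilon)m\rfloor$ within time $N$;
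\item[(b)] no replica reaches size $(1+\varepsilon)m$ within time $T$.
\end{itemize}
\end{theorem}

The allowed range of $\mu$ contains the whole region of physical interest. In the replica symmetric solution \cite{BKZZ} one has $e^\mu\simeq\rho e^{d\rho}$. The greedy density then corresponds to $\mu\simeq\log\log d$, the dynamical transition to $\mu\simeq2\log\log d$, and $\rho_{max}$ to $\mu\simeq\log d$. The ladder may thus begin in the liquid, below the greedy density, and end arbitrarily far beyond condensation on the scale $\log d$.

Freezing depends on the moves that define a cluster. We consider two choices, and in both the configuration must remain an IS.
\begin{itemize}
\item \textbf{Jumps.} A particle moves to any empty vertex. An IS is unfrozen if every vertex changes its state in some configuration reachable by jumps. This is the definition of Ref.~\cite{ART}.
\item \textbf{Slides.} A particle moves to a neighboring vertex. An IS is unfrozen if each of its vertices can be emptied by some sequence of slides. This is the dynamical counterpart of the whitening, or coarsening, of a solution \cite{BDSZ,DSS}.
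\end{itemize}
Let $\rho_f^{\rm jump}$ and $\rho_f^{\rm slide}$ be the largest densities of an unfrozen IS, and put $\alpha_f=1+1/\sqrt2$.

\begin{theorem}\label{th:fr}
(a) Every $d$-regular graph with $\rho_{max}>d/N$ has $\rho_f^{\rm jump}\ge\rho_{max}-d/N$.

(b) For every $\delta>0$ and all large $d$, w.h.p.\ $(\alpha_f-\delta)\log d/d\le\rho_f^{\rm slide}\le(\alpha_f+\delta)\log d/d$.
\end{theorem}

Table~\ref{tab} collects the thresholds. We prove Theorem~\ref{th:pt} in Sec.~\ref{s:pt} and Theorem~\ref{th:fr} in Sec.~\ref{s:fr}, and compare them with earlier work in Sec.~\ref{s:cmp}.

\begin{table}[t]
\begin{tabular}{|c|c||c|c|c|}
\hline
local algorithms \cite{RV} & $\rho_{max}$ \cite{FL} & $\mu$PT & $\rho_f^{\rm slide}$ & $\rho_f^{\rm jump}$\\
\hline\hline
$1$ & $2$ & $1$ & $1+1/\sqrt2$ & $2$\\
\hline
\end{tabular}
\caption{Thresholds in units of $\log d/d$, for $d\to\infty$. The last three are obtained in this work.}
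\label{tab}
\end{table}

\section{Maximum density reached by Parallel Tempering}\label{s:pt}

We fix the constants
\begin{equation}\label{eq:const}
\eta=\frac{\varepsilon^2}{16\theta(R^2+R)},\qquad
\xi=\frac{\eta}{(4R+12)^{2R+1}},\qquad
C=\frac{16R}{\eta}+1,\qquad c=\frac{\xi}{3},
\end{equation}
and choose $M$ so large that $M\xi>C$ and $18(R+2)s\,e^{-M}\le\xi$. The degree $d$ is taken large in terms of all these. We use two standard bounds for a binomial variable $Y$: $\P(Y\le\E Y/2)\le e^{-\E Y/8}$, and $\P(Y\ge y)\le2^{-y}$ for $y\ge6\E Y$.

A \emph{valley} is a connected component of the ISs of height at least $1+\eta$, two sets being adjacent if they differ in one vertex. To reach height $1+\varepsilon$, a replica must enter a valley that extends to this height. We show that such valleys are rare, and that the replicas outside the valleys remain too spread out to find one.

\subsection{The landscape}

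Properties of $G$ are proved in the configuration model, a uniform pairing of $Nd$ half-edges. For fixed $d$ this is simple with probability bounded away from zero, so w.h.p.\ statements carry over to $G$. The following estimate is proved in the Appendix.

\begin{lemma}\label{l:pair}
Let $U$ be a set of at most $NL^2/d$ vertices and $H$ a set of pairs of distinct vertices of $U$. Let $\mathcal M$ be a set of at most $|U|$ disjoint pairs of half-edges at $U$, none of which joins a pair of $H$. For large $d$, the probability that all pairs of $\mathcal M$ are matched and no edge joins a pair of $H$ is
\[
(Nd)^{-|\mathcal M|}\exp\big(-p|H|\pm Nd^{-3/2}\big).
\]
\end{lemma}

This gives a simple rule for first moments. A set of height $y$ can be chosen in at most $(eN/ym)^{ym}\le e^{y\Lambda+m}$ ways, and forbidding $zm^2$ pairs contributes a factor $e^{-z\Lambda+o(m)}$. By the \emph{exponent} of a structure we mean the resulting coefficient of $\Lambda$. If it is negative, the structure is absent w.h.p.

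\begin{lemma}\label{l:land}
W.h.p.\ $G$ has the following properties.
\begin{itemize}
\item[(i)] For every $x\le3$ there are at most $\exp[\Lambda(x-x^2/2)+2m]$ ISs of height $x$. In particular all ISs have height below $3$.
\item[(ii)] Every valley contains at most $e^{16m/\eta}$ sets.
\item[(iii)] Every IS of size $j\le(1-\eta)m$ has at least $F_j=\frac N4e^{-pj}$ free vertices.
\end{itemize}
\end{lemma}

\begin{pf}
(i) Apply the rule and Markov's inequality.

(ii) We exclude two structures. The first is a pair of disjoint sets of heights $1+\eta/2$ and $4/\eta$ with no edge between them. Its exponent is $(1+\eta/2)+4/\eta-(1+\eta/2)4/\eta=\eta/2-1<0$.

The second is of the type used in Refs.~\cite{RV,Wein}. Put $J=\lceil16/\eta^2\rceil$ and $u=\lfloor\eta m/2\rfloor$. Consider ISs $S_0,\dots,S_J$ with heights in $[1+\eta,3]$ such that each $S_j$, $j\ge1$, has exactly $u$ vertices outside $U_{j-1}=S_0\cup\dots\cup S_{j-1}$. The choice of $S_0$ contributes at most $3$ to the exponent, and each group of new vertices contributes $\eta/2$. The intersections $S_j\cap U_{j-1}$ can be chosen in $e^{O(m)}$ ways. The new vertices of $S_j$ have no edge to $S_j\cap U_{j-1}$, which has height at least $1+\eta/2$, and these forbidden pairs are distinct for different $j$. The exponent is thus at most $3-J\eta^2/4<0$.

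Now fix a valley, pick $S_0$ in it, and extend such a sequence inside the valley for as long as possible. We stop before $J$ steps, with a union $U$ of size at most $(3+J\eta/2)m$. A move changes $|S\setminus U|$ by at most one, so by connectivity every $S$ in the valley has $|S\setminus U|<u$. Hence $S\cap U$ has height at least $1+\eta/2$. Since the first structure is absent, $S\cap U$ has fewer than $4m/\eta$ free vertices, and $S\setminus U$ is a subset of them. The valley therefore has at most $2^{|U|+4m/\eta}\le e^{16m/\eta}$ elements.

(iii) Fix any set $S$ of $j$ vertices. At most $dj$ outside half-edges are matched into $S$, and given their number they form a uniformly random subset of the $d(N-j)$ outside half-edges. Select instead each outside half-edge independently with probability $j/(N-j)$. The mean number selected is the integer $dj$, so at least $dj$ are selected with probability at least $1/2$. The number of untouched vertices is then binomial, with mean at least $2F_j$. By monotonicity, the probability that fewer than $F_j$ outside vertices have no neighbor in $S$ is at most $2e^{-F_j/4}$. As $F_j\ge Nd^{\eta-1}/4=\Lambda d^\eta/(4L^2)$, a union bound over the $e^{O(\Lambda)}$ sets $S$ concludes the proof.
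\end{pf}

From now on $G$ is a fixed graph with these properties, and probabilities refer to the algorithm.

\subsection{The first sweep}

No swap is attempted up to time $N$, so the replicas are independent until then. Let $k_1=\lfloor(1-\eta)m\rfloor$. Let $S_t$ be the set in slot $j$ at time $t\le N$, and let $\tau_j$ be the first time at which it has size $k_1$.

\begin{lemma}\label{l:start}
We have $\P(\tau_j>N)\le e^{-m}$. Moreover there is $f_*\le\exp[-\Lambda(1-\eta^2)/2+o(\Lambda)]$ such that, for all $t\le N$ and all $S$,
\begin{equation}
\P(\tau_j\le t,\ S_t=S)\le\psi_j(S):=f_*\,e^{\mu_j(|S|-k_1)} .
\end{equation}
\end{lemma}

\begin{pf}
Before $\tau_j$, each step is an insertion with probability at least $d^{\eta-1}/4$ and a deletion with probability at most $m/N$. If $\tau_j>N$, there were fewer than $7m$ insertions or more than $6m$ deletions. The binomial bounds give the first claim.

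Let $f(k)=\prod_{i=1}^k(2i/F_i)$. We show by induction on $t$ that $\P(\tau_j\ge t,\,S_t=S)\le f(|S|)$. This is clear for $t=0$. Let $S$ have size $k<k_1$ and $F\ge F_k$ free vertices. Its probability at the next step is at most
\[
f(k)\Big(1-\frac FN\Big)+\frac kN f(k-1)+\frac FN f(k+1).
\]
Here $kf(k-1)\le Ff(k)/2$, and $f(k+1)\le8Ld^{-\eta}f(k)\le f(k)/2$, so the sum is at most $f(k)$. For $k=k_1$ only the middle term is present, and it is at most $f(k)$.

Thus $\P(\tau_j=t',\,S_{t'}=S')\le f(k_1)$ for every $t'$ and $S'$. The weight $e^{\mu_j|S|}$ is invariant under Metropolis steps, so summing over $t'\le t$ gives the claim with $f_*=(N+1)f(k_1)$. Finally $f(k_1)\le(8k_1/N)^{k_1}e^{pk_1(k_1+1)/2}$, which is the stated bound.
\end{pf}

Following Jerrum \cite{Jer}, call an IS a \emph{gateway} if it has size $k_2=\lceil(1+\eta)m\rceil$ and its valley contains a set of height at least $1+\varepsilon$. Such a valley contains a set of size exactly $\lceil(1+\varepsilon)m\rceil$. By Lemma~\ref{l:land}(i) and (ii), there are at most $\exp[\Lambda(1-\varepsilon^2)/2+O(m)]$ gateways.

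Put $\Gamma=e^{4\theta\eta\Lambda}$. If $x(S)\le1+2\eta$, then $\mu_j(|S|-k_1)\le3\theta\eta\Lambda+\theta L$. There are at most $e^{\Lambda/2+O(m)}$ ISs in all, and $\eta^2/2\le\theta\eta/2$. Hence, for large $d$,
\begin{align}
\sum_{x(S)\le1+2\eta}\psi_j(S)&\le\Gamma,\label{eq:w1}\\
\psi_{j+1}(S)&\le\Gamma\,\psi_j(S)\qquad\text{if }x(S)\le1+2\eta,\label{eq:w2}\\
\sum_{S\text{ gateway}}\psi_j(S)&\le\Gamma\,e^{-\varepsilon^2\Lambda/2}.\label{eq:w3}
\end{align}

\subsection{Swaps cannot push a replica back down}

For a set $I$ of slots, let $y_I(t)$ be their content at time $t$, and put $\Psi_I(y)=\prod_{j\in I}\psi_j(y_j)$. We say that $I$ is \emph{closed} during a time interval if no swap between $I$ and its complement is accepted in that interval.

\begin{lemma}\label{l:closed}
Let $(E_t)_{t\ge t_0}$ be decreasing events, with $E_t$ determined by the history up to $t$, and suppose that on $E_t$ the set $I$ is closed between $t_0$ and $t$. If the bound $\P(E_t,\,y_I(t)=y)\le A\,\Psi_I(y)$ holds for all $y$ at $t=t_0$, then it holds at all later times.
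\end{lemma}

\begin{pf}
On $E_{t+1}$, the next operation either leaves $y_I$ unchanged or applies to it, with fresh randomness, a Markov kernel $Q$ in detailed balance with $\Psi_I$. In the first case let $Q$ be the identity. Then $\P(E_{t+1},\,y_I(t+1)=y)\le\sum_z\P(E_t,\,y_I(t)=z)Q(z,y)\le A\,\Psi_I(y)$.
\end{pf}

Write $x_j(t)$ for the height in slot $j$. Let $\mathcal G$ be the event that the following hold up to time $T$.
\begin{itemize}
\item[(G1)] Every swap attempt between heights differing by at least $\xi$ leaves the higher replica in the slot with larger $\mu$.
\item[(G2)] No replica undergoes $\xi m$ deletions in an interval as long as $R+2$ rounds.
\item[(G3)] If $I$ is closed between $t'$ and $t$, and its replicas stay at height at least $1+\eta$ in that interval, then $\sum_{j\in I}\mu_jx_j(t)\ge\sum_{j\in I}\mu_jx_j(t')-C$.
\end{itemize}

Property (G1) fails with probability at most $Te^{-\Delta\xi m}=T^{-2}$. A replica has a deletion with probability at most $3me^{-M}/N$ per Metropolis step, whatever its slot. By the choice of $M$, (G2) fails with probability at most $RT2^{-\xi m}$.

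For (G3), fix $I,t',t$ and condition on the history up to $t'$, with $y_I(t')=z$. By Lemma~\ref{l:closed}, the probability that $I$ stays closed and ends in $y$ is at most $\Psi_I(y)/\Psi_I(z)$. For a violating $y$ this is below $e^{-Cm}$. The replicas remain in their valleys, so by Lemma~\ref{l:land}(ii) there are at most $(Re^{16m/\eta})^R$ possible $y$. Thus (G3) fails with probability at most $(2R)^RT^2e^{-m}$.

Property (G3) controls only a weighted sum of heights, so one replica could still fall while another rises. The next lemma excludes this.

\begin{lemma}\label{l:down}
Assume $\mathcal G$. Let $\sigma\ge(R+3)^R\xi$ and $b-2\sigma\ge1+\eta$. Suppose that the replicas of a set $B$ have height at least $b$ at time $t_0$, and that all other replicas have height at most $b-2\sigma$ throughout $[t_0,t_1]$, with $t_1\le T$. Then the replicas of $B$ have height greater than $b-\sigma$ throughout $[t_0,t_1]$.
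\end{lemma}

\begin{pf}
For $1\le k\le R+1$ put $\delta_k=[(R+3)^{k-1}-1]\xi$ and $b_k=b-\sigma+\delta_k$. Then
\begin{equation}\label{eq:delta}
b_1=b-\sigma,\qquad b_{R+1}<b,\qquad \delta_{k+1}\ge R\delta_k+(R+2)\xi .
\end{equation}
Suppose the conclusion fails. Let $t\le t_1$ be the first time at which, for some $k$, there are $k$ replicas of $B$ with height at most $b_k$. Call this group of $k$ replicas $A$. Let $t'<t$ be the last time at which some replica $r\in A$ has height at least $b_{k+1}-\xi$. It exists because all of $B$ starts above $b_{k+1}$.

Consider the times strictly between $t'$ and $t$. The replicas of $A$ are below $b_{k+1}-\xi$. By the minimality of $t$ they are above $b_1$, and the replicas of $B\setminus A$ are above $b_{k+1}$. So the three classes
\[
\text{replicas outside }B,\qquad A,\qquad B\setminus A
\]
are ordered by height, with gaps of at least $\xi$. By (G1), each pass acts on the sequence of classes as a pass of bubble sort. After $R-1$ passes, $A$ occupies a block $I$ of consecutive slots, and $I$ is closed from then until time $t$. There is enough time for this: $r$ descends by more than $\xi$ between $t'$ and $t$, so by (G2) this interval is longer than $R+2$ rounds.

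Let $t''$ be the end of the $R$-th pass after $t'$. During that pass, $r$ has height at least $b_{k+1}-2\xi$, by (G2). By (G1), each attempt leaves in its upper slot a height at least the larger of the two heights minus $\xi$. Therefore at time $t''$ the top slot of $I$ holds a height at least $b_{k+1}-(R+1)\xi$. Let $\mu^*$ be the chemical potential of this slot. All other heights in $I$ exceed $b_1$, so Eq.~(\ref{eq:delta}) gives
\[
\sum_{j\in I}\mu_j\big(x_j(t'')-b_1\big)\ge\mu^*(R\delta_k+\xi),
\qquad\text{whereas}\qquad
\sum_{j\in I}\mu_j\big(x_j(t)-b_1\big)\le\mu^*R\delta_k .
\]
The weighted sum has dropped by at least $M\xi>C$. The replicas of $A$ stayed at height at least $b_1-1/m\ge1+\eta$, so this contradicts (G3).
\end{pf}

\subsection{Proof of Theorem~\ref{th:pt}}

Part (a) follows from Lemma~\ref{l:start}. For (b), we divide the replicas into \emph{low} and \emph{high} ones, and the time after $N$ into epochs.

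At time $N$, cut $(1+\eta,1+2\eta)$ into $R+1$ equal open intervals. One of them, say $(a_0,a_0+g_0)$, contains the height of no replica. The replicas below it are low and those above it are high. Epoch $i$ ends when a low replica first exceeds $a_i+g_i/4$. At that moment we cut $(a_i,a_i+g_i/4)$ into $R+1$ equal open intervals and let $(a_{i+1},a_{i+1}+g_{i+1})$ be the first one containing no height. The low replicas above it become high, and epoch $i+1$ begins.

Each new epoch adds a high replica, so $i\le R$. By Eq.~(\ref{eq:const}), $g_i/3\ge\eta/(4R+4)^{R+1}\ge(R+3)^R\xi$. Low replicas have height at most $a_i+g_i/3$ during epoch $i$, and never exceed $1+2\eta$.

On $\mathcal G$ we apply Lemma~\ref{l:down} in each epoch in turn, with $b=a_i+g_i$ and $\sigma=g_i/3$. The high replicas stay above $a_i+2g_i/3$, and so they satisfy the hypothesis again when the next epoch begins. This has two consequences. A high replica never has size $k_2$. Also, by (G1), an accepted swap between a low and a high replica always moves the low one from a slot $j+1$ to slot $j$.

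Let $I(t)$ be the set of slots holding low replicas. On $\mathcal G$ it changes only by losing elements, at the end of an epoch, or by replacing some $j+1$ with $j$. Each change decreases $\sum_{j\in I(t)}j$, so there are at most $R^2$ changes. An \emph{itinerary} is a list of $I(N)$ and of at most $R^2$ changes of these two kinds, with their times. There are at most $[2^R(T+1)]^{R^2+1}$ itineraries.

Fix an itinerary. Let $E_t$ be the event that $\tau_j\le N$ for all $j$ and that $I(\cdot)$ follows the itinerary up to time $t$. We propagate a bound of the form
\begin{equation}\label{eq:prop}
\P\big(E_t,\ y_{I(t)}(t)=y\big)\le A_t\,\Psi_{I(t)}(y).
\end{equation}
At $t=N$ it holds with $A_N=1$, by Lemma~\ref{l:start} and independence. Between changes $I(t)$ is closed, and Lemma~\ref{l:closed} keeps $A_t$ constant. When a low replica moves down one slot, $A_t$ is multiplied by $\Gamma$, by Eq.~(\ref{eq:w2}). When an epoch ends, we apply Lemma~\ref{l:closed} through its last Metropolis step and then sum over the contents of the slots that are lost. By Eq.~(\ref{eq:w1}), each of these costs a factor $\Gamma$.

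Now sum Eq.~(\ref{eq:prop}) over the $y$ in which a given low slot holds a gateway, using Eq.~(\ref{eq:w3}) for that slot and Eq.~(\ref{eq:w1}) for the others. At most $R^2+R$ factors $\Gamma$ have appeared in total, so the probability is at most
\[
\Gamma^{R^2+R}e^{-\varepsilon^2\Lambda/2}=e^{-\varepsilon^2\Lambda/4}.
\]
For $t\le N$ the same bound follows directly from Lemma~\ref{l:start} and Eq.~(\ref{eq:w3}). Since $T\le e^m$, the union over itineraries, times and slots costs a factor $e^{O(m)}$. The total is at most $e^{-m}$ for large $d$, because $\Lambda=m\log d$.

Suppose that a replica reaches height $1+\varepsilon$ by time $T$. The last time it had size $k_2$ before that, it was a gateway. On $\mathcal G$, either that time was at most $N$ or the replica was low. We have just bounded the probability of this when all $\tau_j\le N$. Adding the probabilities that $\mathcal G$ fails and that some $\tau_j>N$, we get at most
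\[
T^{-2}+RT2^{-\xi m}+(2R)^RT^2e^{-m}+(R+1)e^{-m}\le2/T
\]
for large $N$. This proves Theorem~\ref{th:pt}.\hfill$\square$

\section{Where freezing takes place}\label{s:fr}

\subsection{Jumps}

Remove a set $Z$ of $d$ vertices from a maximum IS, and call the remainder $S$. Any particle can jump into $Z$. Let $v\notin S$. It has at most $d$ neighbors in $S\cup Z$, so $Z$ contains at least as many non-neighbors of $v$ as $S$ contains neighbors of $v$. Move the particles adjacent to $v$ onto these non-neighbors, and then move any particle to $v$. Thus $S$ is unfrozen, which proves Theorem~\ref{th:fr}(a).

\subsection{Slides: upper bound}

Suppose that $Y\subseteq S$ is nonempty and that every vertex adjacent to $Y$ has at least two neighbors in $Y$. Then no particle of $Y$ can be the first of them to slide, so $S$ is frozen. An unfrozen set has no such subset, and can therefore be peeled one vertex at a time. That is, it can be ordered as $v_1,v_2,\dots$ so that each $v_i$ has a neighbor $w_i$ adjacent to no $v_j$ with $j>i$. The $w_i$ are distinct and lie outside $S$. Subsets of $S$ inherit such an ordering.

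Consider such a set of height $\alpha=1+\beta$, with $1/\sqrt2<\beta<1$. Cut its first $\beta m$ indices into $q$ equal blocks. We choose $S$, the blocks (in $e^{O(m)}$ ways), and for each block the set of its $w_i$. The pairs inside $S$ are forbidden, and so are the pairs joining the $w_i$ of a block to the particles after that block. The exponent is
\begin{equation}
\alpha+\beta-\frac{\alpha^2}2-\sum_{i=1}^q\frac\beta q\Big(\alpha-\frac{i\beta}q\Big)=\frac12-\beta^2+\frac{\beta^2}{2q},
\end{equation}
which is negative for large $q$. This proves the upper bound in Theorem~\ref{th:fr}(b).

\subsection{Slides: lower bound}

Fix $0<\alpha<\alpha_f$ and an integer $q$ with $\alpha'=\alpha(1+1/q)<\alpha_f$. Put $\chi=\alpha'/\alpha_f<1$ and $k=\lfloor\alpha m\rfloor$.

A \emph{plan} is a family of vertex-disjoint edges $v_iw_i$, each with a rank $r_i\in\{1,\dots,q\}$, such that
\begin{itemize}
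\item the $v_i$ are pairwise non-adjacent;
\item $w_i$ is not adjacent to $v_j$ whenever $j\ne i$ and $r_j\ge r_i$.
\end{itemize}
A subfamily of a plan is a plan. Let $X$ be the smaller of $k$ and the largest size of a plan. Following Frieze \cite{Fr}, we combine a second moment estimate with a concentration inequality.

\emph{Second moment.} Split the vertices into halves $V_1,V_2$. A \emph{candidate} $\omega$ is a sequence of $k$ pairs of half-edges, the $i$-th at vertices $v_i\in V_1$ and $w_i\in V_2$, with all these vertices distinct. Set $r_i=\lceil qi/k\rceil$, and let $H_\omega$ be the set of pairs that the definition of a plan forbids. Its size does not depend on $\omega$. Let $Z$ count the candidates whose pairs are all matched and for which no edge joins a pair of $H_\omega$.

Suppose that $\omega$ and $\omega'$ share $\ell_1$ vertices in $V_1$, $\ell_2$ vertices in $V_2$, and $\ell$ pairs of half-edges. The vertex $w_i$ is in at most $k-i+k/q\le\alpha'm-i$ pairs of $H_\omega$. With $a=\ell_1/m$ and $b=\ell_2/m$, it follows that
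\begin{equation}\label{eq:ov}
\frac{|H_\omega\cap H_{\omega'}|}{m^2}\le\frac{a^2}2+\int_0^b\min(a,\alpha'-z)\,dz\le\chi\,(a+b).
\end{equation}
To check the last inequality, rescale $a$, $b$ and $\alpha'$ so that $\alpha'=\alpha_f$ and $\chi=1$. For $a\le1$ it is immediate. For $1<a\le\alpha_f$, the middle expression minus $a+b$ is largest at $b=\alpha_f-1$. There it equals
\[
\frac{a^2}2-a+(\alpha_f-a)(a-1)+\frac{(a-1)^2}2=(a-1)(\alpha_f-1)-\frac12\le(\alpha_f-1)^2-\frac12=0 .
\]

By Lemma~\ref{l:pair} and Eq.~(\ref{eq:ov}), the probability that both candidates are counted by $Z$ is at most the product of their probabilities times
\[
(Nd)^\ell\,d^{\chi(\ell_1+\ell_2)}\exp(3Nd^{-3/2}).
\]
For fixed $\omega$, the fraction of $\omega'$ with given $(\ell,\ell_1,\ell_2)$ is at most
\[
\frac1{\ell!}\Big(\frac{9k^2}{N^2d^2}\Big)^{\ell}\;
\frac{(3k^2/N)^{\ell_1-\ell}}{(\ell_1-\ell)!}\;
\frac{(3k^2/N)^{\ell_2-\ell}}{(\ell_2-\ell)!},
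\]
as one sees by choosing the positions of the shared objects in both sequences. Summing the three exponential series gives
\[
\frac{\E Z^2}{(\E Z)^2}\le\exp\Big(\frac{9k^2}{N}d^{2\chi-1}+\frac{6k^2}Nd^{\chi}+3Nd^{-3/2}\Big)=e^{o(m/L)},
\]
because $k^2/N\le4mL/d$ and $\chi<1$. Hence
\begin{equation}\label{eq:pz}
\P(X=k)\ge e^{-o(m/L)} .
\end{equation}

\emph{Concentration.} Generate the pairing from a uniform ordering $\pi$ of the $D=Nd$ half-edges, by matching consecutive ones. Let $\pi'$ be $\pi$ modified by a uniformly random transposition. The modified logarithmic Sobolev inequality for random transpositions \cite{GQ,BT} gives, for every function $h$ and an absolute constant $C_0$,
\[
\E[he^h]-\E e^h\log\E e^h\le C_0D\;\E\big[e^{h(\pi)}\big(h(\pi)-h(\pi')\big)_+^2\big].
\]
Suppose that $\E[(X(\pi)-X(\pi'))_+^2\mid\pi]\le\nu$ for all $\pi$. Herbst's argument, applied to $h=\lambda X$ with $\lambda>0$, then yields $\P(X\ge\E X+z)\le\exp(-z^2/4C_0D\nu)$.

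Fix a plan of size $X(\pi)$, with vertex set $U$, so that $|U|\le2k$. A transposition removes two edges and creates two. Discarding at most four edges of the plan repairs it, so $|X(\pi)-X(\pi')|\le4$. No repair is needed unless an edge of the plan is removed or a new edge has both ends in $U$. This has probability $O(k/D+k^2/N^2)=O(L^2/d^2)$. Thus $D\nu=O(mL)$, and for every fixed $\delta>0$ there is $c'>0$, independent of $d$, with
\[
\P(X\ge\E X+\delta m)\le e^{-c'm/L}.
\]
Comparison with Eq.~(\ref{eq:pz}) shows that $\E X\ge k-\delta m$ for large $d$. Since a transposition changes $X$ by at most $4$, Azuma's inequality gives $X\ge k-2\delta m$ w.h.p.

\emph{From a plan to slides.} Discard the edges $v_iw_i$ for which the ball of radius $2q$ around $v_i$ contains a cycle. W.h.p.\ their number is negligible compared with $N$. Let $S$ be the set of remaining $v_i$, and call \emph{children} of $v_i$ the other neighbors of $w_i$ in $S$. Children have smaller rank than their parent.

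Given $v\in S$, its descendants and their partners $w_i$ form a subtree of the ball around $v$, which is itself a tree. In particular these partners are pairwise non-adjacent. Slide each descendant to its partner, in order of increasing rank, and slide $v$ last. Each slide is legal, since the children have already left and no other partner is adjacent to the target. So $S$ is unfrozen, and its height is at least $\alpha-3\delta$. This completes the proof of Theorem~\ref{th:fr}.\hfill$\square$

\section{Comparison with earlier results}\label{s:cmp}

Jerrum \cite{Jer} showed that the Metropolis process has bad starting points in dense random graphs. Coja-Oghlan and Efthymiou \cite{CE} proved exponentially slow mixing on sparse ones, and left the start from the empty set open. Chen, Mossel and Zadik \cite{CMZ} treated the empty start in the dense planted clique model. They cover the Metropolis process at inverse temperature $o(\log N)$ or $\omega(\log N)$, and simulated tempering at bounded inverse temperatures. The idea behind Lemma~\ref{l:start}, that all small solutions have many extensions, is theirs. The lower bounds for Simulated Annealing in Ref.~\cite{CMRW} use specially constructed graphs, and those for PT in Ref.~\cite{Cain} concern the spectral gap. Bounds for local and low-degree algorithms \cite{GS,RV,Wein} rely on stability under changes of the graph, which is not known for Monte Carlo runs of polynomial length.

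Theorem~\ref{th:pt} applies to interacting replicas on the RRG itself, from the empty start, for exponential times. It includes chemical potentials of order $\log d$, the analogue of the range $\Theta(\log N)$ missing in Ref.~\cite{CMZ}. We know of no earlier determination of the PT threshold for this problem.

On the positive side, Galanis, \v{S}tefankovi\v{c} and Zhang \cite{GSZ} recently proved that an annealing algorithm with block updates samples the hard-core model up to the reconstruction threshold, at density $(1+o(1))\log d/d$. Theorem~\ref{th:pt} shows that PT does not beat this at leading order. Simulations indicate that Monte Carlo thresholds improve when longer running times are allowed \cite{ART,Ang25}. For the algorithms covered here, any such gain is $o(\log d/d)$.

The freezing threshold of hypergraph bicoloring was obtained with the cavity method in Ref.~\cite{BDSZ}. For ISs, Ding, Sly and Sun \cite{DSS} described the frozen structure of the largest sets. The constant $1+1/\sqrt2$ is also the point where an overlap gap opens for pairs of ISs \cite{GS}. Triangular patterns similar to our plans, without the independence constraint, determine the zero forcing number of $G(n,p)$, where the constant is $2+\sqrt2$ \cite{KKS}. The observation that only part of the triangle should enter the first moment comes from that work.

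\section{Conclusions}

We have located the algorithmic threshold of $\mu$PT and the freezing threshold for ISs in RRGs of large degree. Our findings are as follows.
\begin{itemize}
\item With any fixed number of replicas and the ladders of Theorem~\ref{th:pt}, the threshold of $\mu$PT is $(1+o(1))\log d/d$, from linear up to exponential running times.
\item If particles may jump, as in Ref.~\cite{ART}, unfrozen ISs exist up to the maximum density.
\item If particles only slide, unfrozen ISs exist up to $(1+1/\sqrt2+o(1))\log d/d$ and no further.
\item In both cases there is a range of densities, of width proportional to $\log d/d$, in which unfrozen ISs exist and $\mu$PT needs exponential time to find any IS. The conjectured equality of the two thresholds is false for large $d$.
\end{itemize}

These results are asymptotic in $d$, and do not contradict the measurements at $d=20$ and $d=100$. Theorem~\ref{th:pt} does not cover a number of replicas growing with $N$, chemical potentials outside $[M,\theta\log d]$, or the fixed-density algorithm $\beta$PT. Those cases remain open, as does the lower-order term by which PT may exceed the dynamical threshold.

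\appendix*
\section{Forbidding edges in the configuration model}

Here we prove Lemma~\ref{l:pair}. The pairs of $\mathcal M$ are all matched with probability
\[
\prod_{i=1}^{|\mathcal M|}(Nd-2i+1)^{-1}=(Nd)^{-|\mathcal M|}e^{O(NL^4/d^3)} .
\]
Condition on this. Order the vertices of $U$, and let $h_u$ be the number of later vertices that form a pair of $H$ with $u$. Then $\sum_uh_u=|H|$ and $h_u\le|U|$. Go through $U$ in order, revealing one at a time the partners of the half-edges that are still unmatched. A revelation is a \emph{hit} if it joins a pair of $H$, and its \emph{hazard} is the conditional probability of a hit. At least $Nd-2d|U|$ half-edges remain unmatched throughout.

There are at most $d$ revelations at $u$, each with hazard at most $h_u/(N-3|U|)$. The probability of no hit is therefore at least
\[
\prod_u\Big(1-\frac{h_u}{N-3|U|}\Big)^d\ge\exp\big[-p|H|-O(NL^6/d^2)\big].
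\]

For the upper bound, let $y_u$ count the half-edges at $u$ that belong to $\mathcal M$ or are found as the partner in some revelation, and let $y=\sum_uy_u$. There are $d-y_u$ revelations at $u$, each with hazard at least $(dh_u-y)/(Nd)$. The sum $\Sigma$ of all hazards thus satisfies
\[
\Sigma\ge p|H|-2|U|y/N .
\]
The variable $y-2|\mathcal M|$ is dominated by a binomial with $d|U|$ trials and success probability $2|U|/N$, whose mean is at most $2NL^4/d$. Hence $y\le2NL^5/d$, except with probability $2^{-NL^5/d}$. This exception is negligible compared with $e^{-p|H|}$, because $p|H|\le NL^4/d$.

Since $(1-z)e^z\le1$, the indicator of no hit so far, multiplied by the exponential of the hazards accumulated so far, is a supermartingale. It follows that $\P(\text{no hit},\ \Sigma\ge z)\le e^{-z}$. Taking $z=p|H|-4NL^7/d^2$ gives the upper bound. For large $d$ the errors in the exponent add up to less than $Nd^{-3/2}$.\hfill$\square$

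\end{document}
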